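\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Convention}{Convention}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Wn}{W^{\rm nod}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bert}{Bert}
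\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\im}{im}

\title{Automorphisms of Coble surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism groups of Coble surfaces with irreducible boundary in characteristic different from $2$. They are generated by Bertini involutions, except on one explicit one-parameter family, where these involutions generate a subgroup of index $5$. This describes the group of Cremona transformations preserving any rational plane sextic with only double points. We also prove that, in every characteristic, the automorphism group of every unnodal Coble surface equals the $2$-congruence subgroup of the Weyl group of $E_{10}$. This removes the finite index ambiguity in a theorem of A.~Coble, S.~Cantat and I.~Dolgachev.
\end{abstract}
\maketitle

\begin{Convention}
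The ground field $k$ is algebraically closed. A \emph{Coble surface} is a smooth projective rational surface $X$ such that $|-2K_X|$ contains a smooth irreducible rational curve $C$, called the \emph{boundary}. It is \emph{unnodal} if it contains no $(-2)$-curve. In characteristic $2$, we consider only unnodal Coble surfaces.
\end{Convention}

Blowing up the ten double points of a rational plane sextic gives a Coble surface $X$. The lattice $\Lambda = K_X^\perp$ is isomorphic to $E_{10}$, and $\Aut(X)$ acts on it through its Weyl group $W$. Every birational morphism from $X$ to a weak del Pezzo surface of degree $1$ gives rise to a \emph{Bertini involution} of $X$. We write $\Bert(X) \subseteq \Aut(X)$ for the normal subgroup generated by these involutions. A.~Coble \cite{Coble} found in 1919 that, for general $X$, they generate
$$
W(2) := \ker\big(W \to {\rm O}(\Lambda/2\Lambda)\big).
$$
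S.~Cantat and I.~Dolgachev \cite[Theorem 3.5]{CantatDolgachev} proved that the image of $\Aut(X)$ contains $W(2)$ whenever $X$ is unnodal. This leaves the problem of deciding which other automorphisms a Coble surface can have. We solve it here, with no genericity assumption on $X$.

Let $\Wn \subseteq W$ be the group generated by the reflections in the $(-2)$-curves of $X$, and let $\chi: \Aut(X) \to k^\times$ be the character of the action on the line $H^0(X,\omega_X^{-2})$. For $\Char(k) \neq 2,5$ and $a \in k$, let $X_a$ be the Coble surface obtained from the weak del Pezzo surface of degree $1$ with affine equation
$$
y^2 = x^3 + ax^2 + x + s^5
$$
by blowing up the two infinitely near double points of the curve $x = 0$ (see Example \ref{family}).

\begin{MainTheorem}\label{mainA}
Let $X$ be a Coble surface and assume $\Char(k) \neq 2$.
\begin{enumerate}[(i)]
\item We have $\Bert(X) = \ker(\chi)$.
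\item The action on $\Lambda$ induces a surjection $\Bert(X) \to W(2)/(W(2) \cap \Wn)$ whose kernel has order at most $4$.
\item We have $\Aut(X) = \Bert(X)$, unless $\Char(k) \neq 5$ and $X \cong X_a$ for some $a \in k$. In that case, $\Aut(X)/\Bert(X) \cong \ZZ/5\ZZ$.
\end{enumerate}
\end{MainTheorem}

\begin{MainTheorem}\label{mainB}
Let $X$ be an unnodal Coble surface in arbitrary characteristic. Then the action on $\Lambda$ gives an isomorphism $\Aut(X) \cong W(2)$.
\end{MainTheorem}

In classical terms, the group of Cremona transformations preserving a rational sextic with only double points is generated by possibly degenerate Bertini involutions, apart from one family of exceptions (see Corollary \ref{sextics}).

\begin{Remark}
For very general $X$ over $\CC$, Theorem \ref{mainB} follows from V.~V.~Nikulin's work \cite{Nikulin} on K3 surfaces. The automorphism groups of Coble surfaces of Hessian type were computed by D.~Allcock and I.~Dolgachev \cite{AllcockDolgachev}, and the finite ones were classified by S.~Kond\=o \cite{Kondo}. We refer to \cite[Chapter 9]{DolgachevKondo} for further examples. Recently, F.~Pieroni \cite{Pieroni} proved that every involution of an unnodal complex Coble surface is a Bertini involution. Theorem \ref{mainB} gives the same conclusion for all non-trivial automorphisms of finite order, in all characteristics (see Corollary \ref{torsion}).
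\end{Remark}

\begin{Remark}
We use two techniques from G.~Martin's work on unnodal Enriques surfaces \cite[Section 4]{Martin}: invariant elliptic fibrations are found by counting isotropic vectors modulo $2$, and the primes $17$ and $31$ are excluded on the K3 cover. Our formula for the action of a Bertini involution is the counterpart of a formula of S.~Brandhorst, G.~Martin and T.~Schnieders \cite{BMS} for Enriques surfaces. The action modulo $2$ of automorphisms of nodal Enriques surfaces is studied in \cite{Allcock} and \cite{BG}. Unlike the Coble surfaces of Theorem \ref{mainB}, unnodal Enriques surfaces can have automorphisms outside $W(2)$ \cite[Section 6]{Martin}.
\end{Remark}

\begin{Remark}
We do not treat reducible boundaries or nodal surfaces in characteristic $2$. Nor do we decide Coble's conjecture that $\Aut(X) \to \Aut(C)$ is injective for general $X$.
\end{Remark}

Section \ref{section1} contains the facts on $\Lambda$ and on elliptic fibrations that we need. In Section \ref{section2}, we compute the action of $\Bert(X)$ on $\Lambda$. In Section \ref{section3}, we study the stabilizer of an elliptic fibration by comparing its actions on the boundary and on the double fiber. Parts (i) and (ii) of Theorem \ref{mainA} are proved in Section \ref{section4}, and Theorem \ref{mainB} is proved in Section \ref{section5}. In Section \ref{section6}, we construct the surfaces $X_a$ and show that there are no other exceptions.

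\section{Generalities on Coble surfaces}\label{section1}

Let $X$ be a Coble surface and put $K = K_X$. Adjunction gives $K^2 = -1$ and $C^2 = -4$, so $|-2K| = \{C\}$ and $|-K| = \emptyset$. Every integral curve $D \neq C$ satisfies $K.D \leq 0$. Hence the negative curves on $X$ are $C$, the $(-1)$-curves and the $(-2)$-curves.

\subsection{The lattice $\Lambda$}
We have $\Pic(X) = \ZZ K \oplus \Lambda$, and $\Lambda$ is even and unimodular of signature $(1,9)$. Its positive cone is the one lying in the positive cone of $X$, and $W$ is the group of isometries preserving it. We give $V = \Lambda/2\Lambda$ the quadratic form $q(\bar x) = x^2/2 \bmod 2$. A bar denotes reduction modulo $2$. For $g \in \Aut(X)$, we write $g_* \in W$ and $\bar g \in {\rm O}(V)$ for the induced isometries.

Let $\II$ be the set of primitive isotropic vectors in the closed positive cone of $\Lambda$. If $f,f' \in \II$ and $f.f' = 1$, then $\Lambda = \langle f,f'\rangle \oplus E_8$. We let $\sigma_{f,f'}$ be the involution acting as $1$ on the first summand and as $-1$ on the second.

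\begin{Proposition}[\cite{BarthPeters}, {\cite[Section 2.10]{CossecDolgachev}}, \cite{Allcock}]\label{latticefacts}
\hfill
\begin{enumerate}[(i)]
\item The group $W/W(2) \cong {\rm O}(V)$ has order $2^{21}\cdot 3^5\cdot 5^2\cdot 7\cdot 17\cdot 31$.
\item The group $W(2)$ is generated by the involutions $\sigma_{f,f'}$.
\item The $W(2)$-orbits on $\II$ correspond bijectively to the $527 = 17 \cdot 31$ non-zero isotropic vectors of $V$.
\item For $f \in \II$, the orbits of the stabilizer $W(2)_f$ on $\{f' \in \II \mid f.f' = 1\}$ correspond bijectively to the $256$ isotropic vectors $v \in V$ with $v.\bar f = 1$.
\end{enumerate}
\end{Proposition}

For (iv), note that $E_8$ acts simply transitively on the given set by Eichler transformations, and that $2E_8$ acts through $W(2)_f$.

\begin{Lemma}\label{chambers}
Let $\Delta$ be a set of $(-2)$-curves, let $W(\Delta)$ be the group generated by the reflections in them, and let $x \in \Lambda$ lie in the closed positive cone.
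\begin{enumerate}[(i)]
\item Some element of $W(\Delta)x$ is non-negative on $\Delta$.
\item If $w \in W(\Delta)$ and both $x$ and $wx$ are non-negative on $\Delta$, then $w$ is a product of reflections in curves of $\Delta$ orthogonal to $x$. In particular, $wx = x$.
\item If $x$ is non-negative on all $(-2)$-curves, then $x$ is nef.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take an element of the orbit of minimal degree with respect to an ample class. For (ii), write $w$ as a product of reflections. Up to sign, the intersection matrix of the curves that occur is a symmetric generalized Cartan matrix, and $x$ defines a linear form on its root lattice. The claim is then the description of the fundamental chamber and of its point stabilizers in \cite[Proposition 3.12]{Kac}.

For (iii), it remains to consider a $(-1)$-curve $E$. The class $E-K$ lies in $\Lambda$, is isotropic, and $2(E-K) \sim 2E + C$ is effective. Thus $x.E = x.(E-K) \geq 0$.
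\end{proof}

The image of $\Aut(X)$ in $W$ normalizes $\Wn$. It meets $\Wn$ trivially, by (ii) applied to the projection of an ample class to $\Lambda$.

\subsection{Elliptic fibrations on Coble surfaces}

\begin{Lemma}\label{fibrations}
The map $E \mapsto f = E-K$ is a bijection from the set of $(-1)$-curves to the set of nef elements of $\II$. The system $|f|$ has a unique member $F$, and there is an elliptic fibration $\pi: X \to \PP^1$ with
$$
\pi^*(0) = C + 2E, \qquad \pi^*(\infty) = 2F.
$$
Contracting $E$ gives its relatively minimal model $Y$, and $-K_Y \sim F$.
\end{Lemma}

\begin{proof}
Let $f \in \II$ be nef. By Riemann--Roch, there are divisors $F \in |f|$ and $D \in |f+K|$. As $D.K = -1$ and $D.f = 0$, some component $E$ of $D$ has $E.K < 0$ and $E.f = 0$. By the Hodge index theorem, $E$ is a $(-1)$-curve and $E - K = mf$ with $m \geq 1$. Then $D + (m-1)F$ belongs to $|E| = \{E\}$, so $m = 1$. Conversely, if $E$ is any $(-1)$-curve, then $E-K$ is nef and isotropic, and the same argument shows that it is primitive.

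We have $F.C = F.E = 0$, and $C$ meets $E$. So if $F$ met $C \cup E$, it would contain $E$, contradicting $|-K| = \emptyset$. Hence no member of $|f|$ meets $C \cup E$. It follows that $|f| = \{F\}$ and that $2F$ and $C+2E$ span a pencil without base points. The fibers of the resulting morphism $\pi$ are connected, because $C+2E$ is connected and has a reduced component. They have arithmetic genus $1$. Since $-K_Y \sim F$, the surface $Y$ is relatively minimal.

Every divisor has even degree on the generic fiber. Thus $\pi$ is not quasi-elliptic in characteristic $3$, where the curve of cusps would have degree $3$. In characteristic $2$, all fibers of $Y$ are irreducible by our convention. A quasi-elliptic surface over $\PP^1$ with this property has Euler number $4$, whereas $e(Y) = 12$.
\end{proof}

For a nef class $f \in \II$, we keep the notation $E,F,Y,\pi$ and add the following.
\begin{itemize}
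\item $t$ is the coordinate on $\PP^1$, and $Y_\eta$ is the generic fiber.
\item $C_Y$ is the fiber of $Y$ over $0$. It is integral, with a double point $o$ at the image of $E$. This point is a cusp if $E$ is tangent to $C$, and a node otherwise.
\item A $(-2)$-curve is \emph{vertical} if it is orthogonal to $f$. The reflections in these curves generate a group $\Wn_f$.
\item $M_f = f^\perp/\ZZ f \cong E_8$, where $f^\perp$ is taken in $\Lambda$, and $R_f \subseteq M_f$ is spanned by the vertical $(-2)$-curves.
\end{itemize}
Restriction to $Y_\eta$ identifies $M_f/R_f$ with $\Pic^0(Y_\eta)$. Moreover, $M_f/2M_f = \bar f^\perp/\langle \bar f \rangle$.

\subsection{Two lemmas on isometries}

\begin{Lemma}\label{weyl}
Let $R = \bigoplus R_i \subseteq E_8$ be an orthogonal sum of irreducible root lattices. An isometry $u$ of $E_8$ that preserves every $R_i$ and acts trivially on $E_8/R$ lies in the Weyl group of $R$.
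\end{Lemma}

\begin{proof}
After multiplying $u$ by an element of that Weyl group, we may assume that it permutes the simple roots of each $R_i$. For $y \in R_i^\vee$ and $x \in E_8$, we have $(uy-y).x = y.(u^{-1}x-x) \in \ZZ$. Hence $uy-y \in E_8$.

Suppose that $u$ acts non-trivially on the Dynkin diagram of $R_i$, and let $y$ be the fundamental weight of an end vertex moved by $u$. Then $-(uy-y)^2$ equals $2(n-1)/(n+1)$, $1$ or $4/3$, according as $R_i$ has type $A_n$ with $n \geq 2$, $D_n$ or $E_6$. None of these is an even integer. So $u$ is the identity on $R$, and $ux-x \in R \cap R^\perp = 0$ for all $x$.
\end{proof}

\begin{Lemma}\label{involution}
Let $\tau \in {\rm O}(V)$ satisfy $\tau^2 = 1$. Then $\tau$ fixes an isotropic vector $v \neq 0$ such that the fixed space of $\tau$ on $v^\perp/\langle v\rangle$ has dimension at least $5$.
\end{Lemma}

\begin{proof}
The endomorphism $N = \tau+1$ is self-adjoint and $N^2 = 0$, so its rank $r$ is at most $5$. We need $N$ to have rank at most $3$ on $v^\perp/\langle v \rangle$. If $r \leq 3$, any fixed isotropic vector $v \neq 0$ will do, and one exists because $527$ is odd.

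Let $r \geq 4$. The bilinear form vanishes on $\im(N)$, so $q$ is additive there, and we can choose $v = Nx \neq 0$ with $q(v) = 0$. Since $q(Nx) = x.\tau x = x.v$, we have $x \in v^\perp$. Also $\ker(N) = \im(N)^\perp \subseteq v^\perp$. Hence $N(v^\perp)$ has dimension $r-1$ and contains $v$, and the induced map has rank $r-2 \leq 3$.
\end{proof}

\section{Bertini involutions}\label{section2}

\subsection{Contractions to weak del Pezzo surfaces}

\begin{Definition}
A pair $(f,f')$ of elements of $\II$ is \emph{admissible} if $f$ is nef, $f.f' = 1$, and $f'$ is non-negative on the $(-2)$-curves orthogonal to $f$.
\end{Definition}

\begin{Lemma}\label{admissible}
Let $f \in \II$ be nef. A pair $(f,f')$ is admissible if and only if $f'+K$ is the pullback of the class of a $(-1)$-curve $E'$ on $Y$.
\end{Lemma}

\begin{proof}
A $(-1)$-curve clearly gives an admissible pair. Conversely, let $(f,f')$ be admissible. Then $f'+K$ is orthogonal to $E$, so it comes from a class $D$ on $Y$ with $D^2 = D.K_Y = -1$. This class is effective by Riemann--Roch. As $D.F = 1$, we can write $D = E'+Z$, where $E'$ is integral with $E'.F = 1$, and $Z$ is effective and supported in fibers. Now
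$$
-1 = E'^2 + E'.Z + D.Z, \qquad E'^2 \geq -1, \quad E'.Z \geq 0, \quad D.Z \geq 0.
$$
Thus $E'$ is a $(-1)$-curve and $E'.Z = Z^2 = 0$. So the class of $Z$ is a multiple of $F$, and $E'.Z = 0$ forces $Z = 0$.
\end{proof}

Contracting $E'$ gives a weak del Pezzo surface $S$ of degree $1$. Every birational morphism from $X$ to such a surface arises in this way. The image $C_S \in |-2K_S|$ of $C$ is integral, so it is disjoint from the $(-2)$-curves of $S$. Both centers of $X \to Y \to S$ are double points of the image of $C$. In particular, the $(-2)$-curves of $S$ are the $(-2)$-curves of $X$ orthogonal to $f$ and $f'$.

Recall from \cite{Demazure} that $S$ is the minimal resolution of its anticanonical model
$$
y^2 + a_1xy + a_3y = x^3 + a_2x^2 + a_4x + a_6
$$
in $\PP(1,1,2,3)$. Here $a_i$ is a form of degree $i$ in a basis $s_0,s_1$ of $H^0(S,-K_S)$. The \emph{Bertini involution} $\beta$ of $S$ is induced by $y \mapsto -y-a_1x-a_3$. It is non-trivial in characteristic $2$ as well: there $S$ has no $(-2)$-curves, so the pencil $|-K_S|$ is elliptic, by the Euler number argument of Lemma \ref{fibrations}.

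\begin{Proposition}\label{bertini}
Let $(f,f')$ be admissible. Then $\beta$ lifts to an automorphism of $X$ over $\PP^1$, which acts on $Y_\eta$ as the covering involution of $|E'_\eta|$. Moreover,
$$
\beta_* \in \sigma_{f,f'} \cdot \Wn_f.
$$
\end{Proposition}

\begin{proof}
The involution $\beta$ acts trivially on $|-2K_S|$, which contains the images of the fibers of $\pi$. So it acts on $Y_\eta$, and hence on the relatively minimal model $Y$. It fixes the singular point $o$ of $C_Y$ and therefore lifts to $X$. The pullback of $-K_S$ to $Y$ is $F+E'$, so the pencil $|-K_S|$ cuts out $|E'_\eta|$ on $Y_\eta$. As $\beta$ acts trivially on this pencil, the first assertion follows.

Since $\beta$ is regular on $X$, $Y$ and $S$, it fixes $f$ and $f'$. Let $R$ be the sublattice of $K_S^\perp = \langle f,f'\rangle^\perp \cong E_8$ spanned by the $(-2)$-curves of $S$. The quotient $K_S^\perp/R$ is $\Pic^0$ of the generic member of $|-K_S|$, so $\beta$ acts on it as $-1$. On the anticanonical model, each member of $|-K_S|$ is a Weierstra{\ss} cubic and contains at most one singular point of the surface. Hence $\beta$ fixes all singular points and preserves every irreducible summand of $R$. Now apply Lemma \ref{weyl} to $-\beta_*$.
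\end{proof}

These lifts are the Bertini involutions of $X$.

\begin{Corollary}\label{inversions}
Let $f \in \II$ be nef and let $g$ be an automorphism of $X$ over $\PP^1$. If $g$ induces $-1$ on the Jacobian of $Y_\eta$, then it is the Bertini involution of an admissible pair $(f,f')$. If $g$ induces $+1$, then it is a product of two such involutions.
\end{Corollary}

\begin{proof}
In the first case, the quotient of $Y_\eta$ by $g$ has genus $0$, so by Tsen's theorem $g$ is the covering involution of a divisor class of degree $2$. Extend this to a class $D$ on $Y$. Then $D.F = 1$ and $D^2$ is odd. After adding a multiple of $F$, we have $D^2 = -1$, so that $f' = D-K \in \II$ and $f.f' = 1$. By Lemma \ref{chambers}, an element of $\Wn_f$ makes $(f,f')$ admissible, and this does not change $D|_{Y_\eta}$. The second case reduces to the first after composing with one Bertini involution.
\end{proof}

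\subsection{The group generated by Bertini involutions}
Put $B = \Wn \cdot W(2) \subseteq W$.

\begin{Corollary}\label{image}
We have $B = \Wn \rtimes \Bert(X)_*$. In particular, the image $\Bert(X)_*$ of $\Bert(X)$ in $W$ is isomorphic to $W(2)/(W(2) \cap \Wn)$.
\end{Corollary}

\begin{proof}
Proposition \ref{bertini} gives $\Bert(X)_* \subseteq B$. By Lemma \ref{chambers}, every pair $f,f' \in \II$ with $f.f' = 1$ is $\Wn$-equivalent to an admissible one. So the group $\Wn \cdot \Bert(X)_*$ contains every $\sigma_{f,f'}$, and these generate $W(2)$.
\end{proof}

For nef $f \in \II$, let $\Aut(X,f)$ be its stabilizer in $\Aut(X)$. The next lemma turns fixed vectors in $V$ into invariant fibrations.

\begin{Lemma}\label{lifting}
Let $g \in \Aut(X)$.
\begin{enumerate}[(i)]
\item Let $\gamma \in Bg_*$, and let $v \neq 0$ be an isotropic vector fixed by $\bar\gamma$. Then there are $w \in \Wn$, a nef class $f \in \II$ with $\bar f = \bar w v$, and $h \in \Bert(X)g \cap \Aut(X,f)$ such that $w\gamma w^{-1} \in W(2)\,\Wn_f\, h_*$.
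\item If the order of $\bar g$ is a power of $2$, $3$, $5$ or $7$, then $\Bert(X)g$ meets some $\Aut(X,f)$.
\item If the order of $\bar g$ is a power of $3$, $5$ or $7$, then some element of $\Bert(X)g$ fixes both members of an admissible pair.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Lift $v$ to $\II$ and choose $w$ moving the lift to a nef class $f$. By Proposition \ref{latticefacts}, there is $c \in W(2)$ such that $cw\gamma w^{-1}$ fixes $f$. This element lies in $Bg_*$, so it equals $w_1h_*$ with $w_1 \in \Wn$ and $h \in \Bert(X)g$. Both $h_*f$ and $w_1h_*f = f$ are nef. Lemma \ref{chambers} gives $h_*f = f$ and $w_1 \in \Wn_f$.

(ii) None of these primes divides $527$, so (i) applies to $\gamma = g_*$.

(iii) Choose a non-zero isotropic vector fixed by $\bar g$. Among the $256$ isotropic vectors having product $1$ with it, one is also fixed. By Proposition \ref{latticefacts}, some element of $W(2)g_*$ fixes $f,f' \in \II$ with $f.f' = 1$. Conjugating by $\Wn$, we obtain an element of $Bg_*$ that fixes an admissible pair $(f,f')$. Write it as $w_1h_*$ as in (i), so that $h_*f = f$ and $w_1 \in \Wn_f$. Both $h_*f'$ and $w_1h_*f' = f'$ are non-negative on the vertical $(-2)$-curves, so they are equal.
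\end{proof}

\section{The stabilizer of an elliptic fibration}\label{section3}

Fix a nef class $f \in \II$, and let $\omega$ be a rational $2$-form on $Y$ with divisor $-F$. The group $\Aut(X,f)$ preserves $C$, $E$ and $F$. So there are characters $\lambda$ and $\delta$ with
$$
g^*t = \lambda(g)\,t, \qquad g^*\omega = \delta(g)\,\omega.
$$
The section $t\omega^{-2}$ of $\omega_X^{-2}$ has divisor $C$, and therefore $\chi = \lambda\delta^{-2}$. If $o$ is a cusp, then $\Aut(X,f)$ fixes the point $C \cap E$. We then write $\xi$ for the character of its action on the cotangent space of $C$ at this point.

\begin{Lemma}\label{weights}
\hfill
\begin{enumerate}[(i)]
\item If $o$ is a node, then $\lambda = \delta^2 = \chi = 1$.
\item If $o$ is a cusp, then $\lambda = \xi^6$, $\delta = \xi^5$ and $\chi = \xi^{-4}$.
\item If $\Char(k) \neq 2$, then $\delta^4 = 1$, and hence $\chi^5 = 1$ on $\Aut(X,f)$.
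\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mm$ be the maximal ideal of $\OO_{Y,o}$. As $\omega$ is regular and non-zero at $o$, the character $\delta$ is the determinant of the action on $\mm/\mm^2$.

(i) The fiber $C_Y$ has type ${\rm I}_1$, so the $j$-invariant has a simple pole at $t = 0$. From $j(\lambda(g) t) = j(t)$ we get $\lambda(g) = 1$. Then $g$ preserves the class of $t$ in $\mm^2/\mm^3$, which is a product of two independent linear forms. Hence $\delta(g) = \pm 1$.

(ii) Let $z$ be a local parameter of $C$ at $C \cap E$. Restriction to $C$ identifies $\mm/\mm^2$ with $(z^2)/(z^4)$, on which the eigenvalues are $\xi^2$ and $\xi^3$. The class of $t$ in $\mm^2/\mm^3$ is the square of a generator of the line $(z^3)/(z^4)$. This gives the three formulas.

(iii) Since $h^0(Y,\OO_Y(F)) = 1$ and $h^1(Y,\OO_Y) = 0$, the line bundle $\OO_F(F)$ has no non-zero section. So it has order exactly $2$. Thus $F$ is of type ${\rm I}_n$ with $n \geq 0$, and $\Pic^0(F)$ is an elliptic curve or $\GG_m$. In characteristic different from $2$, an automorphism of such a group that fixes a point of order $2$ has order dividing $4$. The cotangent space of $\Pic^0(F)$ is $H^0(F,\omega_F)$, which is spanned by the residue of $\omega$. Hence $\delta^4 = 1$.
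\end{proof}

In particular, $\chi$ is trivial on $\Bert(X)$. Indeed, a Bertini involution satisfies $\chi(\beta)^2 = 1$. This suffices in characteristic $2$, and otherwise we also have $\chi(\beta)^5 = 1$.

\begin{Lemma}\label{trivialonbase}
Let $g \in \Aut(X,f)$ with $\lambda(g) = 1$. Then either $g \in \Bert(X)$, or $\Char(k) = 2$ and $g^2$ induces $-1$ on the Jacobian of $Y_\eta$. If $\Char(k) \neq 2$, then $g$ induces $\delta(g) = \pm 1$ on the Jacobian.
\end{Lemma}

\begin{proof}
The induced automorphism $\alpha$ of the Jacobian has order $1$, $2$, $3$, $4$ or $6$. If $\alpha \neq 1$, the fixed scheme of $g$ on $Y_\eta$ is a divisor of degree $\deg(1-\alpha)$ (compare \cite[Lemma 2.3]{Martin}). For orders $3$ and $6$, this degree is $3$ and $1$. These cases do not occur, because all divisors on $Y_\eta$ have even degree. So $\alpha = \pm 1$ or $\alpha^2 = -1$. In the former case, $g \in \Bert(X)$ by Corollary \ref{inversions}.

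Let $\Char(k) \neq 2$. Then $\delta(g)^2 = 1$: for a node this is Lemma \ref{weights}(i), and for a cusp it follows from $\xi(g)^6 = \xi(g)^{20} = 1$. Since $g$ multiplies the differential $\omega/dt$ on $Y_\eta$ by $\delta(g)$, we have $\alpha^2 \neq -1$, and so $\alpha = \delta(g)$.
\end{proof}

It remains to consider elements of $\ker(\chi)$ that move the fibers.

\begin{Lemma}\label{baseinvolution}
Assume $\Char(k) \neq 2$. Let $g \in \Aut(X,f)$ with $\chi(g) = 1$ and $\lambda(g) \neq 1$.
\begin{enumerate}[(i)]
\item For every $w \in \Wn_f$, the fixed space of $wg_*$ on $M_f/2M_f$ has dimension at most $4$.
\item There is $w \in \Wn_f$ with $(wg_*)^2 \in W(2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{weights}, the point $o$ is a cusp, $\xi(g)^2 = \lambda(g) = -1$, and $\delta(g)$ has order $4$. The last fact excludes $\Pic^0(F) = \GG_m$, so $F$ is smooth. Hence the reducible fibers of $Y$ lie over pairs of points $\{t_0,-t_0\}$ with $t_0 \neq 0,\infty$.

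Choose one fiber from each pair. Let $R' \subseteq M_f$ and $W' \subseteq \Wn_f$ be generated by their components and by the reflections in them. Define $R''$ and $W''$ by the remaining fibers. Then $R_f = R' \oplus R''$, the groups $W'$ and $W''$ commute and generate $\Wn_f$, and $g$ interchanges the two halves.

By Lemma \ref{trivialonbase}, $g^2$ induces $-1$ on the Jacobian, and so on $P := M_f/R_f$. The group $P$ has no $2$-torsion, since $2$-torsion sections of the Jacobian inject into the smooth part $\GG_a$ of its fiber over $0$. So there is an exact sequence
\begin{equation}\label{mod2}
0 \to R'/2R' \oplus R''/2R'' \to M_f/2M_f \to P/2P \to 0.
\end{equation}

(i) The element $wg_*$ swaps the two summands on the left of \eqref{mod2}, so its fixed space there has at most half the dimension. On $P$ modulo torsion, it acts as $g_*$, which makes this group a free $\ZZ[\sqrt{-1}]$-module. So its fixed space on $P/2P$ has exactly half the dimension. The claim follows.

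(ii) By Corollary \ref{inversions} and Proposition \ref{bertini}, we have $\bar g^2 = \bar w'\bar w''$ with $w' \in W'$ and $w'' \in W''$. Put $\gamma = w'^{-1}g_*$. Then
$$
\bar\gamma^2 = \bar w'^{-1}\,(\bar g\bar w'^{-1}\bar g^{-1})\,\bar w'\bar w'' = (\bar g\bar w'^{-1}\bar g^{-1})\,\bar w''
$$
lies in the image of $W''$. Conjugating by $\bar\gamma$ shows that it also lies in the image of $W'$. So for $x \in V$, the vector $\bar\gamma^2x - x$ belongs to $\bar f^\perp$, and its class in $M_f/2M_f$ lies in both summands on the left of \eqref{mod2}. Hence $\bar\gamma^2x = x + l(x)\bar f$ for a linear form $l$. Invariance of $q$ gives $l(x)(x.\bar f) = 0$. The vectors with $x.\bar f = 1$ span $V$, so $l = 0$.
\end{proof}

The two parts of this lemma conflict with each other once we pass to a suitable second fibration.

\begin{Proposition}\label{stabilizer}
Assume $\Char(k) \neq 2$. If $g \in \Aut(X,f)$ and $\chi(g) = 1$, then $g \in \Bert(X)$.
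\end{Proposition}

\begin{proof}
Suppose $g \notin \Bert(X)$. Then $\lambda(g) \neq 1$ by Lemma \ref{trivialonbase}, and Lemma \ref{baseinvolution}(ii) provides $\gamma \in Bg_*$ with $\bar\gamma^2 = 1$. Choose $v$ for $\tau = \bar\gamma$ as in Lemma \ref{involution}, and apply Lemma \ref{lifting}(i). We obtain a nef class $f_1 \in \II$, an automorphism $h \in \Bert(X)g \cap \Aut(X,f_1)$, and $w_1 \in \Wn_{f_1}$ such that the fixed space of $w_1h_*$ on $M_{f_1}/2M_{f_1}$ has dimension at least $5$.

We have $\chi(h) = 1$ and $h \notin \Bert(X)$. By Lemma \ref{trivialonbase}, $h$ acts non-trivially on the base of the fibration defined by $f_1$. This contradicts Lemma \ref{baseinvolution}(i).
\end{proof}

\section{Automorphisms of Coble surfaces}\label{section4}

Lemma \ref{lifting} produces invariant fibrations for all prime divisors of $|{\rm O}(V)|$ except the two that divide $527$. We now exclude these two.

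\begin{Theorem}\label{largeprimes}
There is no $g \in \Aut(X)$ such that $\bar g$ has order $17$ or $31$.
\end{Theorem}

\begin{proof}
Suppose that $\bar g$ has order $\ell \in \{17,31\}$.

\medskip
\noindent\textbf{Case 1:} $\Char(k) \neq 2$.

The double cover $p: \tilde X \to X$ branched along $C$ is a K3 surface. Let $\iota$ be the covering involution, let $\tilde g$ be a lift of $g$, and put $H = H^2_{\text{\'et}}(\tilde X,\ZZ_2(1))$.

First, $p^*$ embeds $V$ into $H/2H$. Indeed, suppose that $p^*x = 2y$ in $\Pic(\tilde X)$. Then $y$ is $\iota$-invariant. The fixed locus of $\iota$ is connected, so one of the two linearizations of $y$ is trivial along it. Thus $y$ descends to $X$, and $x$ is divisible by $2$. By the Kummer sequence, $\Pic(\tilde X)/2\Pic(\tilde X)$ injects into $H/2H$.

As $p^*$ doubles intersection numbers, we have $V \subseteq V^\perp$ in $H/2H$, and $(H/2H)/V^\perp \cong V^\vee \cong V$. Let $P_H$ and $P_\Lambda$ be the characteristic polynomials of $\tilde g_*$ on $H$ and of $g_*$ on $\Lambda$, and write $P_H = P_\Lambda Q$ with $\deg(Q) = 12$. We have shown that $P_\Lambda^2$ divides $P_H$ modulo $2$. So $P_\Lambda$ divides $Q$ modulo $2$.

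By the Lefschetz trace formula, $P_H$ and $Q$ have rational coefficients. The roots of $Q$ are $1$ and the eigenvalues of $\tilde g_*$ on the $\iota$-anti-invariant part $H^-$ of $H \otimes \QQ_2$. The subspace $H^-$ is orthogonal to the pullback of an ample class. By a theorem of H.~Esnault and V.~Srinivas \cite[Theorem 1.1, Corollary 1.2]{EsnaultSrinivas}, an automorphism of a smooth projective surface has finite order on every invariant subspace of second \'etale cohomology that is orthogonal to an ample class. (In characteristic $0$, this follows from Hodge theory.) Hence $Q$ is a product of cyclotomic polynomials. Modulo $2$, it has a root of order $\ell$, so it has a factor $\Phi_n$ with $\ell \mid n$. But then $\deg(\Phi_n) \geq 16$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $\Char(k) = 2$.

Here $X$ is unnodal, so $\Bert(X)_* = W(2)$. As $\OO_X(C)$ is a square, $C$ has local equations $h_i$ whose ratios are squares. The forms $dh_i/h_i$ glue to an $\Aut(X)$-invariant section $\theta$ of $\Omega^1_X(\log C)$ with residue $1$ along $C$ (compare \cite{KatsuraKondo}). Its zero scheme $Z$ is disjoint from $C$. The divisorial part of $Z$ therefore defines a class in $\Lambda$ fixed by every $\sigma_{f,f'}$. This class is zero, so $Z$ is finite.

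We use the Koszul complex of $\theta$, in the manner of \cite{CarrellLieberman}:
$$
0 \to \OO_X \to \Omega^1_X(\log C) \to I_Z \otimes \omega_X(C) \to 0.
$$
The line bundle $\omega_X(C) \cong \OO_X(-K)$ has no cohomology, because $|-K|$ and $|2K|$ are empty and its Euler characteristic is $1+K^2 = 0$. Also $H^1(\OO_X) = H^2(\OO_X) = 0$. Hence $H^1(\Omega^1_X(\log C)) \cong H^0(Z,\omega_X|_Z)$. In the residue sequence, $\theta$ maps to a generator of $H^0(\OO_C)$, and $H^1(\OO_C) = 0$. Since $X$ is rational, we obtain equivariant isomorphisms
\begin{equation}\label{localization}
\Pic(X) \otimes k \cong H^1(\Omega^1_X) \cong H^1(\Omega^1_X(\log C)) \cong H^0(Z,\omega_X|_Z).
\end{equation}
In particular, $Z$ has length $11$. After replacing $g$ by a power prime to $\ell$, we may assume that it fixes every point of $Z$.

The order of $2$ is $8$ modulo $17$ and $5$ modulo $31$. The eigenvalues of $\bar g$ are stable under squaring and inversion, and $\dim V = 10$. So the eigenvalues of $g^*$ on \eqref{localization} are $\ell$-th roots of unity, not all equal to $1$, with the following property:
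\begin{enumerate}
\item[$(\ast)$] The eigenvalues different from $1$ are simple. If $\zeta$ is one of them, the others are of the form $\zeta^{\pm 2^i}$.
\end{enumerate}

Choose $z \in Z$ contributing an eigenvalue different from $1$. Let $\mm$ be its maximal ideal in $\OO_{X,z}$, and let $a,b$ be the eigenvalues of $g^*$ on $\mm/\mm^2$. They are not both $1$. Near $z$, write $\theta = dh/h$ with $h$ a unit, and expand $h$ in local coordinates $z_1,z_2$. Let $h_m$ be the homogeneous part of lowest degree with $dh_m \neq 0$. The ideal of $Z$ at $z$ is generated by two elements of $\mm^{m-1}$. So $m \geq 2$ and $(m-1)^2 \leq 11$, that is, $m \in \{2,3,4\}$. The leading term $dh_m$ of $\theta$ is invariant under the linear part of $g$. Hence $a^ib^j = 1$ for some $i+j = m$ with $i,j$ not both even.

If $m = 2$, then $ab = 1$ and $dh_2$ is a multiple of $d(z_1z_2)$. So $z$ is a reduced point of $Z$ and contributes only the eigenvalue $ab = 1$, against the choice of $z$.

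Thus $m \geq 3$, and $\OO_{Z,z}$ surjects onto $\OO_{X,z}/\mm^2$. Therefore $ab$, $a^2b$ and $ab^2$ occur among the eigenvalues, counted with multiplicity. In particular, $a^\ell = b^\ell = 1$. Up to interchanging $a$ and $b$, there are three cases.
\begin{itemize}
\item If $a^3 = 1$, then $a = 1$, and $b \neq 1$ is a multiple eigenvalue.
\item If $a^2b = 1$, then $a^{-1} \neq 1$ and $a^{-3}$ are eigenvalues.
\item If $a^3b = 1$, then $a^{-1} \neq 1$ and $a^{-5}$ are eigenvalues.
\end{itemize}
Neither $3$ nor $5$ is of the form $\pm 2^i$ modulo $17$ or $31$. So each case contradicts $(\ast)$.
\end{proof}

\begin{Corollary}[Theorem \ref{mainA}(i) and (ii)]\label{CorollaryA}
Assume $\Char(k) \neq 2$. Then $\chi^5 = 1$ and $\ker(\chi) = \Bert(X)$. The kernel of the surjection $\Bert(X) \to W(2)/(W(2) \cap \Wn)$ of Corollary \ref{image} has order at most $4$.
\end{Corollary}

\begin{proof}
Any $g \in \Aut(X)$ is a product of powers $g^n$ whose images in ${\rm O}(V)$ have prime power order. By Proposition \ref{latticefacts} and Theorem \ref{largeprimes}, only the primes $2$, $3$, $5$ and $7$ occur. By Lemma \ref{lifting}(ii), each coset $\Bert(X)g^n$ contains an element $h$ of some $\Aut(X,f)$. Then $\chi(g^n) = \chi(h)$ is a fifth root of unity by Lemma \ref{weights}. If $\chi(g) = 1$, then $\chi(h) = 1$, so $h$ and $g^n$ lie in $\Bert(X)$ by Proposition \ref{stabilizer}. This proves the first assertion.

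Now let $g \in \Bert(X)$ act trivially on $\Lambda$, and fix an admissible pair $(f,f')$ with Bertini involution $\beta$. Then $g$ preserves $E$ and $E'$. We have $\lambda(g) = 1$ by Lemma \ref{baseinvolution}(i). By Lemma \ref{trivialonbase}, either $g$ or $\beta g$ is a translation of $Y_\eta$ preserving the divisor $E'_\eta$ of degree $2$. There are at most two such translations.
\end{proof}

\section{Unnodal Coble surfaces}\label{section5}

In this section, $X$ is unnodal and the characteristic is arbitrary. Thus $\Wn$ is trivial and every element of $\II$ is nef.

\begin{Lemma}\label{tangency}
If $g \in \Aut(X)$ fixes $f,f' \in \II$ with $f.f' = 1$, then $\chi(g)^2 = 1$.
\end{Lemma}

\begin{proof}
Assume $\chi(g) \neq 1$. By Lemma \ref{weights}(i), the $(-1)$-curves in the classes $f+K$ and $f'+K$ are both tangent to $C$. They are disjoint, so the points of tangency are two distinct fixed points of $g$ on $C \cong \PP^1$. The multipliers at these points are $\xi$ and $\xi^{-1}$ for some $\xi \in k^\times$. Lemma \ref{weights}(ii) gives $\chi(g) = \xi^{-4} = \xi^4$.
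\end{proof}

\begin{Theorem}[Theorem \ref{mainB}]\label{TheoremB}
The homomorphism $\Aut(X) \to W$ is injective with image $W(2)$.
\end{Theorem}

\begin{proof}
The lattice $E_{10}$ contains $f_1,\dots,f_{10} \in \II$ with $f_i.f_j = 1$ for $i \neq j$. The $(-1)$-curves in the classes $f_i+K$ are disjoint, and contracting them presents $X$ as the blow-up of ten distinct points of $\PP^2$. No three of these are collinear, since $C$ is the only curve of square less than $-1$ and its image is a sextic. An automorphism acting trivially on $\Lambda$ descends to a projective transformation fixing these points, so it is trivial. By Corollary \ref{image}, we may now identify $\Bert(X)$ with $W(2)$.

Suppose that $\bar g$ has prime order $\ell$ for some $g \in \Aut(X)$. Then $\ell \in \{2,3,5,7\}$ by Theorem \ref{largeprimes}, and $\chi(g)^\ell = 1$. We claim that $\chi(g) = 1$. For odd $\ell$, this follows from Lemma \ref{lifting}(iii) and Lemma \ref{tangency}. For $\ell = 2$, it is clear in characteristic $2$, and otherwise it follows from $\chi^5 = 1$. If $\Char(k) \neq 2$, Corollary \ref{CorollaryA} now gives $g \in W(2)$, a contradiction.

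Let $\Char(k) = 2$, and let $v \neq 0$ be any isotropic vector fixed by $\bar g$. There is at least one, as $\ell \nmid 527$. By Lemma \ref{lifting}(i), there are $f \in \II$ with $\bar f = v$ and $h \in \Aut(X,f)$ with $\bar h = \bar g$ and $\chi(h) = 1$. The field $k$ has no non-trivial fourth roots of unity, so $\lambda(h) = 1$ by Lemma \ref{weights}. By Lemma \ref{trivialonbase}, $h^2$ induces $-1$ on the Jacobian. So $h^2 \in \Bert(X)$, which forces $\ell = 2$, and $h_*^2 = -1$ on $M_f$. Therefore the fixed space of $\bar g$ on $v^\perp/\langle v\rangle$ has dimension $4$ for every choice of $v$. This contradicts Lemma \ref{involution}.
\end{proof}

\begin{Corollary}\label{torsion}
Every non-trivial automorphism of finite order of an unnodal Coble surface is a Bertini involution.
\end{Corollary}

\begin{proof}
By Minkowski's lemma, a non-trivial element $\sigma \in W(2)$ of finite order is an involution. The projectors $(1\pm\sigma)/2$ are integral, so $\Lambda = \Lambda_+ \oplus \Lambda_-$. The lattice $\Lambda_-$ is even and unimodular, and it is negative definite because $\sigma$ preserves the positive cone. Hence $\Lambda_- \cong E_8$ and $\sigma = \sigma_{f,f'}$ for some pair $(f,f')$. Now apply Proposition \ref{bertini}.
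\end{proof}

\begin{Remark}
By Theorem \ref{TheoremB}, orbit counts for $W(2)$ apply to every unnodal Coble surface. In particular, the numbers in \cite{BarthPeters} show that, up to automorphisms, $X$ has exactly $527$ exceptional curves and exactly $2^{13}\cdot 3\cdot 17\cdot 31$ presentations as a blow-up of $\PP^2$.
\end{Remark}

\section{Examples}\label{section6}

In this section, $\Char(k) \neq 2$. By Corollary \ref{CorollaryA}, the index of $\Bert(X)$ in $\Aut(X)$ is $1$ or $5$. We determine the surfaces of index $5$.

\begin{Example}\label{family}
Assume $\Char(k) \neq 5$ and let $a \in k$. Consider the sextic
$$
y^2 = x^3 + as_1^2x^2 + s_1^4x + s_0^5s_1
$$
in $\PP(1,1,2,3)$, and put $s = s_0/s_1$. It is smooth if $a^2 \neq 4$. If $a^2 = 4$, its only singularity is a point of type $A_4$ with $x \neq 0$. So its minimal resolution $S_a$ is a weak del Pezzo surface of degree $1$.

The curve $x = 0$ is an integral rational member of $|-2K_{S_a}|$. Its only singularity is $y^2 = s^5$, which is resolved by two blow-ups at double points. The resulting surface $X_a$ is therefore a Coble surface. For a primitive fifth root of unity $\zeta$, the automorphism $g: s \mapsto \zeta s$ lifts to $X_a$. In the chart $s_1 = 1$, the space $H^0(X_a,\omega_{X_a}^{-2})$ is spanned by
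$$
x\left(\frac{ds \wedge dx}{y}\right)^{-2}.
$$
Hence $\chi(g) = \zeta^{-2}$, and $\Aut(X_a) = \Bert(X_a) \rtimes \langle g\rangle$.

This family is not constant. For $a^2 \neq 4$, the elliptic curve $y^2 = x^3+ax^2+x$ supports the double fiber of a fibration of $X_a$. By Corollary \ref{image} and Lemma \ref{chambers}, two nef elements of $\II$ with the same class in $V$ are equivalent under $\Bert(X_a)$. So only finitely many elliptic curves occur in this way on a given surface, and each isomorphism class contains $X_a$ for only finitely many $a$.
\end{Example}

\begin{Proposition}[Theorem \ref{mainA}(iii)]\label{classification}
If $\Aut(X) \neq \Bert(X)$, then $\Char(k) \neq 5$ and $X \cong X_a$ for some $a \in k$.
\end{Proposition}

\begin{proof}
By Corollary \ref{CorollaryA}, there is $g$ such that $\chi(g)$ has order $5$. So $\Char(k) \neq 5$. After replacing $g$ by a power prime to $5$, the order of $\bar g$ is a power of $5$. By Lemma \ref{lifting}(iii), we may assume that $g$ fixes an admissible pair $(f,f')$. Replacing $g$ by $g^4$, we get from Lemma \ref{weights} that $\delta(g) = 1$ and that $\lambda(g)$ has order $5$.

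The automorphism $g$ descends to the weak del Pezzo surface $S$ of the pair. Let $s_0 \in H^0(S,-K_S)$ define the image of $F$, and let $x \in H^0(S,-2K_S)$ define $C_S$. Both are eigenvectors of $g$. Up to scalars, $\omega = s_0^{-1}$ and $t = x/s_0^2$. We replace $g$ by its semisimple part in the linear algebraic group $\Aut(S)$, which does not change its action on $\omega$ and $t$. Complete $s_0$ to a basis $s_0,s_1$ of eigenvectors.

Since $C_S$ is integral, $x$ is not a quadratic form in $s_0,s_1$. So it can serve as the generator of degree $2$ of the anticanonical ring. Choose the generator $y$ such that, in the chart $s_1 = 1$, the equation is
$$
y^2 = x^3 + a_2(s)x^2 + a_4(s)x + a_6(s), \qquad \deg(a_i) \leq i.
$$
This determines $y$ up to a scalar, so $g$ acts by $(s,x,y) \mapsto (\tau s,\alpha x,\alpha' y)$ with $\alpha'^2 = \alpha^3$. Up to a scalar, $\omega = ds \wedge dx/(sy)$. Hence $\delta(g) = 1$ gives $\alpha = \alpha' = 1$, and $\lambda(g) = \tau^{-2}$ shows that $5$ divides the order of $\tau$. From $a_i(\tau s) = a_i(s)$, we see that $a_2$ and $a_4$ are constant and that $a_6 = c + ds^5$.

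The image of $E'$ is a double point of $C_S$ lying on $s_0 = 0$. As $C_S$ is the curve $y^2 = c+ds^5$, we get $c = 0$. We have $d \neq 0$ because $C_S$ is integral, and $a_4 \neq 0$ because the anticanonical model is smooth along $C_S$. After rescaling the coordinates, $a_4 = d = 1$. Finally, $X$ is obtained from $S$ by blowing up the two double points of $C_S$. So $X \cong X_{a_2}$.
\end{proof}

We close with the consequence for plane curves.

\begin{Corollary}\label{sextics}
Let $D \subset \PP^2$ be an integral rational sextic all of whose singular points have multiplicity $2$, and let $X$ be the blow-up of its ten double points, including the infinitely near ones. The group of Cremona transformations mapping $D$ birationally to itself is generated by the Bertini involutions of $X$, unless $X \cong X_a$ for some $a$. In that case, they generate a normal subgroup of index $5$.
\end{Corollary}

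\begin{proof}
The surface $X$ is a Coble surface whose boundary $C$ is the strict transform of $D$. By Theorem \ref{mainA}, it suffices to recall the classical fact that a birational self-map $g$ of $X$ preserving $C$ is regular.

Choose a smooth projective surface $X'$ with birational morphisms $p_1$ and $p_2 = g \circ p_1$ to $X$, and let $C'$ be the common strict transform of $C$. As $C$ is smooth and $2K_X + C \sim 0$, the class $2K_{X'}+C'$ contains an effective divisor $D_i$ whose support is the exceptional locus of $p_i$, for $i = 1,2$. An effective exceptional divisor is the only member of its linear system, so $D_1 = D_2$. Thus $p_1$ and $p_2$ contract the same curves, and $g \in \Aut(X)$.
\end{proof}

\begin{thebibliography}{BMS26}

\bibitem[All18]{Allcock}
D.~Allcock, \emph{Congruence subgroups and Enriques surface automorphism groups}, J. Lond. Math. Soc. \textbf{98} (2018); arXiv:1601.00103.

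\bibitem[AD20]{AllcockDolgachev}
D.~Allcock and I.~Dolgachev, \emph{The tetrahedron and automorphisms of Enriques and Coble surfaces of Hessian type}, Ann. H. Lebesgue \textbf{3} (2020), 1133--1159.

\bibitem[BP83]{BarthPeters}
W.~Barth and C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. \textbf{73} (1983), 383--411.

\bibitem[BG24]{BG}
S.~Brandhorst and V.~Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, preprint (2024).

\bibitem[BMS26]{BMS}
S.~Brandhorst, G.~Martin and T.~Schnieders, \emph{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.

\bibitem[CD12]{CantatDolgachev}
S.~Cantat and I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905.

\bibitem[CL73]{CarrellLieberman}
J.~B.~Carrell and D.~I.~Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. \textbf{21} (1973), 303--309.

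\bibitem[Cob19]{Coble}
A.~B.~Coble, \emph{The ten nodes of the rational sextic and of the Cayley symmetroid}, Amer. J. Math. \textbf{41} (1919), 243--265.

\bibitem[CD89]{CossecDolgachev}
F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem[Dem80]{Demazure}
M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem[DK25]{DolgachevKondo}
I.~Dolgachev and S.~Kond\=o, \emph{Enriques surfaces II}, Springer, 2025.

\bibitem[ES13]{EsnaultSrinivas}
H.~Esnault and V.~Srinivas, \emph{Algebraic versus topological entropy for surfaces over finite fields}, Osaka J. Math. \textbf{50} (2013); arXiv:1105.2426.

\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KK21]{KatsuraKondo}
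T.~Katsura and S.~Kond\=o, \emph{Coble surfaces in characteristic two}, arXiv:2107.14537.

\bibitem[Kon21]{Kondo}
S.~Kond\=o, \emph{Coble surfaces with finite automorphism group}, arXiv:2102.00591.

\bibitem[Mar19]{Martin}
G.~Martin, \emph{Automorphisms of unnodal Enriques surfaces}, arXiv:1908.00049.

\bibitem[Nik83]{Nikulin}
V.~V.~Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections. Algebrogeometric applications}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem[Pie26]{Pieroni}
F.~Pieroni, \emph{Some Coble surfaces admit only Bertini involutions}, arXiv:2610.36072.

\end{thebibliography}

\end{document}
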